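# Efficiency in distributed estimation under a rate constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties hold the two coordinates of $n$ iid pairs from a regular parametric model and may communicate at rate $R$. For finite alphabets, we give a single-letter formula for the local asymptotic minimax risk at every rate, in every parameter dimension and for every number of messages. This determines the maximal Fisher information under multiterminal data compression when the statistician sees one of the two samples in full. A two-step procedure attains the bound without knowledge of the parameter. For the correlation $\rho$ of a standard normal pair, the optimal asymptotic variance is $(1-\rho^2)^2[(1+\rho^2)^{-1}+(e^{2R}-1)^{-1}]$, with or without interaction. With $k$ bits and unlimited Gaussian or binary samples, the local minimax risk is asymptotic to $(1-\rho^2)^2/(2k\log 2)$. This closes the gap left by Hadar, Liu, Polyanskiy and Shayevitz (2019).

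## 1. Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be iid from $p_\theta$, $\theta\in\Theta\subseteq\mathbb R^d$, with score $s_\theta$ and Fisher information $F_\theta$. Alice holds $X^n=(X_1,\dots,X_n)$ and Bob holds $Y^n$. They exchange $r$ messages, with at most $e^{nR}$ possible transcripts, and Bob then estimates $\theta$. The parties choose the messages, and each message may depend on the sender's entire sample. How small can the asymptotic variance be made?

Steinberger (2024) answered the corresponding question for a scalar parameter under local differential privacy. There, the score of a sequential mechanism is a sum of martingale differences, each the score of a mechanism for one observation. No mechanism therefore beats the best one-observation Fisher information, and a pilot estimate allows that value to be attained.

We seek a bound of the same form under limited communication, and likewise attain it with a pilot estimate. The score of a compressed message has no such decomposition, and the literal analogue of Steinberger's bound is false (Section 2.1). However, the part of the score that is *lost* does contain one martingale difference for each observation. This again reduces the problem to a single pair.

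Let $Q$ be a protocol for one pair $(X,Y)$, with transcript $U$. Let $J_\theta(Q)$ be the covariance matrix of the projection of $s_\theta(X,Y)$ onto the functions $\varphi(U,X)+\psi(U,Y)$, and put $c_\theta(Q)=I(U;X|Y)+I(U;Y|X)$. For the loss $|v|_W^2=v^TWv$ with $W$ positive definite, we show that the local asymptotic minimax risk equals

$$
C_r(\theta,R)=\inf\big\{\operatorname{tr}\big(WJ_\theta(Q)^{-1}\big):\ Q\in\mathcal Q_r,\ c_\theta(Q)\le R\big\}. \tag{1.1}
$$

Here $\mathcal Q_r$ is the set of $r$-message protocols for one pair, and a singular $J_\theta(Q)$ gives the value $\infty$.

Two neighbouring questions are not settled here. One is the case where both samples are compressed separately for a third party. The other is the global minimax risk when Bob may not send even a short reply.

Section 2 evaluates $J_\theta$ in two examples. Section 3 proves the lower bound, and Section 4 shows that it is attained. Section 5 treats correlation estimation. Two technical proofs are in the appendix.

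### 1.1. Related literature

Zhang and Berger (1988) constructed estimators from compressed data. Amari (1989) treated the zero-rate problem, in which projections onto sums $\varphi(X)+\psi(Y)$ already appear. Ahlswede and Burnashev (1990) studied the case of one message and obtained a Cramér–Rao type bound that involves blocks of unbounded length.

The closest work is Han and Amari (1995), who combined quantization, binning and the transmission of joint types. For $r=1$, our coding scheme is in essence theirs. The survey of Han and Amari (1998) leaves the maximal Fisher information open. Amari (2011) studied the binary case within the class of linear-threshold encoders. To our knowledge, no matching single-letter converse was available, even for binary data.

For correlation estimation with $k$ bits and unlimited samples, Hadar and Shayevitz (2019) constructed efficient one-way schemes. Hadar et al. (2019) found the global minimax constant for interactive protocols. They placed the local minimax risk asymptotically between $(1-|\rho|)^2/(2k\log2)$ and $(1-\rho^2)^2/(2k\log2)$, which agree only at $\rho=0$. Work on covariance matrices, such as Rahmani et al. (2024), concerns the order of the risk.

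Several of our tools are borrowed. The auxiliary variable in Lemma 3.2 and the accompanying entropy identity are standard in source coding (Wyner and Ziv, 1976; Kaspi, 1985; Ma and Ishwar, 2011; Braverman and Rao, 2014). The new ingredient is the variance inequality in that lemma. The coding step of Lemma 4.1 is the Poisson matching argument of Li and Anantharam (2021). Appendix A combines tensorization with rotation invariance, as in Lieb (1990) and Geng and Nair (2014). The use of separately convex functions in Appendix B follows Ma and Ishwar (2013).

### 1.2. Preliminaries and notation

Logarithms are natural, $H$ and $I$ denote entropy and mutual information, and $\preccurlyeq$ is the Loewner order. We write $Y_{>i}=(Y_{i+1},\dots,Y_n)$. Except in the Gaussian model, we assume the following.

**(C)** The alphabets $\mathcal X,\mathcal Y$ are finite and $\Theta$ is open. The probabilities $p_\theta(x,y)$ are positive and continuously differentiable in $\theta$, and $F_\theta$ is positive definite.

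#### 1.2.1. Protocols

An $r$-message protocol for $n$ pairs produces a finitely valued transcript $\Pi=(M_1,\dots,M_r)$ according to

$$
P(\Pi=\pi\mid x^n,y^n)=\prod_{j\text{ odd}}Q_j(m_j|x^n,m^{j-1})\prod_{j\text{ even}}Q_j(m_j|y^n,m^{j-1})=:f(\pi,x^n)\,g(\pi,y^n), \tag{1.2}
$$

where the $Q_j$ are Markov kernels. We take $r$ odd, so that Bob receives the last message. The value $r=\infty$ permits any finite number of messages, possibly depending on $n$.

The protocol has *rate* $R$ if at most $e^{nR}$ transcripts can occur. An estimator is a function of $(\Pi,Y^n)$. Our risk lower bounds also allow a shared random seed, but our procedures do not need one. We call the elements of $\mathcal Q_r$ *test channels*.

Fix any sequence $\delta_n\to0$ with $\sqrt n\,\delta_n\to\infty$. The local minimax risk is

$$
\mathcal R_{n,r}(\theta_0,R)=\inf\ \sup_{|\theta-\theta_0|\le\delta_n}n\,\mathbb E_\theta|\hat\theta-\theta|_W^2,
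$$

where the infimum runs over $r$-message protocols of rate $R$ and over estimators.

#### 1.2.2. Additive information

For a square-integrable $w=w(X,Y)$ and any variable $U$, define

$$
\Delta(w|U)=\inf_{\varphi,\psi}\mathbb E\big[w-\varphi(U,X)-\psi(U,Y)\big]^2,\qquad \kappa(U)=H(X|Y,U)+H(Y|X,U),
$$

with $\varphi,\psi$ square-integrable. We call functions of the form $\varphi(U,X)+\psi(U,Y)$ *additive*. When $(X,Y)\sim\nu$ and $U$ is constant, we write $\Delta_\nu(w)$ and $\kappa_\nu$. Then

$$
v^TJ_\theta(Q)v=v^TF_\theta v-\Delta(v^Ts_\theta|U),\qquad c_\theta(Q)=\kappa_{p_\theta}-\kappa(U).
$$

Since $J_\theta(Q)$ is the covariance of a projection, every additive random vector $t$ satisfies

$$
J_\theta(Q)\succcurlyeq\mathbb E_\theta\big[s_\theta t^T+ts_\theta^T-tt^T\big]. \tag{1.3}
$$

Write $U=(U^{(1)},\dots,U^{(r)})$. By the chain rule, $c_\theta(Q)=\sum_jc_j$. Here $c_j=I(U^{(j)};X|Y,U^{(1)},\dots,U^{(j-1)})$ for odd $j$, and $X$ and $Y$ change roles for even $j$. In particular, $c_\theta(Q)\le H(U)$. All of this applies also to protocols for $N$ pairs, with $(X^N,Y^N)$ regarded as one observation.

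Alice may draw one of finitely many test channels at random and name it in her first message. For such a *mixture*, $J_\theta$ and $c_\theta$ are the corresponding averages. The channel $U=X$ has $J_\theta=F_\theta$ and $c_\theta\le\log|\mathcal X|$.

## 2. Two examples

### 2.1. Binary pairs

Let $p_\rho(x,y)=(1+\rho xy)/4$ on $\{-1,1\}^2$, with $|\rho|<1$. The score is $(xy-\rho)/(1-\rho^2)$. By (1.2), every test channel has the form
$$Q(u|x,y)=w_u(1+a_ux)(1+b_uy).$$
Here $w$ is the law of $U$ under $\rho=0$, and $a_u,b_u$ are the conditional means of $X,Y$ given $U=u$ under $\rho=0$. Under $\rho$, the value $u$ has probability $w_u(1+\rho a_ub_u)$.

If a law $\nu$ on $\{-1,1\}^2$ is positive, the functions orthogonal to all $\varphi(x)+\psi(y)$ are the multiples of $xy/\nu(x,y)$. Hence $\Delta_\nu(xy)=16/\sum_{x,y}\nu(x,y)^{-1}$. If $\nu$ has a zero, then $\Delta_\nu(xy)=0$. Applying this to the conditional laws given $U=u$ yields

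$$
J_\rho(Q)=\frac{1-\sum_uw_uG(a_u,b_u)}{1-\rho^2},\qquad G(a,b)=\frac{(1-a^2)(1-b^2)}{1-\rho ab}. \tag{2.1}
$$

For $r=1$ we have $b_u=0$, and therefore

$$
J_\rho(Q)=\frac{\sum_uw_ua_u^2}{1-\rho^2},\qquad c_\rho(Q)=\sum_uw_u\,\ell(a_u^2),\qquad \ell(z)=\sum_{j\ge1}\frac{(1-\rho^{2j})z^j}{2j(2j-1)}.
$$

The function $\ell$ is increasing and convex, with $\ell(1)=H(X|Y)$. By Jensen's inequality, a binary symmetric test channel is optimal. For $W=1$ and $0<R\le H(X|Y)$ this gives

$$
C_1(\rho,R)=(1-\rho^2)/z,\qquad\text{where }\ell(z)=R. \tag{2.2}
$$

For this channel, the ordinary Fisher information of $(U,Y)$ is only $z/(1-\rho^2z)$. The larger value $z/(1-\rho^2)$ can be reached because Alice can report $\sum_iU_iX_i$ with $O(\log n)$ bits. This is why additive functions appear in (1.1).

### 2.2. Gaussian pairs

For a standard normal pair with correlation $\tau$, the residual of $xy$ is $xy-\tau(x^2+y^2)/(1+\tau^2)$ plus a constant. Indeed, the conditional means of this function given $x$ and given $y$ are constant. Its variance is $(1-\tau^2)^2/(1+\tau^2)$.

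After rescaling, a normal law $\gamma$ with any mean and precision matrix $\begin{pmatrix}A&-\beta\\-\beta&B\end{pmatrix}$ satisfies

$$
\kappa_\gamma=\log\frac{2\pi e}{\sqrt{AB}},\qquad \Delta_\gamma(xy)=\frac1{AB+\beta^2}=\Psi(\kappa_\gamma),\qquad \Psi(\kappa):=\frac1{(2\pi e)^2e^{-2\kappa}+\beta^2}. \tag{2.3}
$$

Entropies of continuous variables are differential entropies.

The standard normal pair $P_\rho$ has $A=B=A_0:=(1-\rho^2)^{-1}$ and $\beta=\rho A_0$. Put $\kappa_0=\log(2\pi e/A_0)$. The score is $F_\rho\,xy$ plus an additive function, where $F_\rho=(1+\rho^2)/(1-\rho^2)^2$.

Let $U=X+\sigma Z$, with $Z$ standard normal and independent of $(X,Y)$. Conditioning on $U$ adds $\sigma^{-2}$ to $A$. If $\sigma$ is chosen so that the cost is $R$, the additive information is $J^G(\rho,R):=F_\rho-F_\rho^2\Psi(\kappa_0-R)$. Equivalently,

$$
\frac1{J^G(\rho,R)}=(1-\rho^2)^2\Big[\frac1{1+\rho^2}+\frac1{e^{2R}-1}\Big]. \tag{2.4}
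$$

Section 5 shows that no protocol does better. In both examples the best test channel depends on $\rho$, so a procedure that is efficient everywhere should begin with a pilot estimate.

## 3. Asymptotic lower bounds

### 3.1. Regularity of the single-letter problem

**Lemma 3.1.** *Assume (C), and fix $\theta_0\in\Theta$ and $R>0$.*

(a) *As $\theta\to\theta_0$, we have $J_\theta(Q)\to J_{\theta_0}(Q)$ and $c_\theta(Q)\to c_{\theta_0}(Q)$, uniformly over $Q\in\mathcal Q_\infty$.*

(b) *The function $C_r(\theta_0,\cdot)$ is finite and continuous on $(0,\infty)$, and*
$$
\lim_{\eta\downarrow0}\ \inf\big\{\operatorname{tr}W(J_{\theta_0}(Q)+\eta\,\mathrm{Id})^{-1}:Q\in\mathcal Q_r,\ c_{\theta_0}(Q)\le R+\eta\big\}=C_r(\theta_0,R).
$$

(c) *The function $C_r(\cdot,R)$ is locally bounded and lower semicontinuous.*

*Proof.* (a) If $e^{-\eta}\le p_\theta/p_{\theta_0}\le e^\eta$, then the joint laws of $(U,X,Y)$ obey the same bounds. The entropy $H(X|Y,U)$ is the minimum of $\mathbb E[-\log q(X|Y,U)]$ over conditional probability functions $q$. It therefore changes by a factor of at most $e^{\pm\eta}$, and it is bounded by $\log|\mathcal X|$. The same argument applies to $H(Y|X,U)$ and to $\Delta(w|U)\le\mathbb Ew^2$ for fixed $w$. Finally, $\Delta(w|U)^{1/2}$ is 1-Lipschitz in $w\in L_2$, and $s_\theta\to s_{\theta_0}$.

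(b) Mixing $U=X$ with a constant transcript gives
$$C_r(\theta,R)\le\max\{1,R^{-1}\log|\mathcal X|\}\operatorname{tr}(WF_\theta^{-1}).$$
Mixtures also show that $C_r$ is convex in $R$, and hence continuous.

Let $c_{\theta_0}(Q)\le R+\eta$ and put $\eta'=\eta/\lambda_{\min}(F_{\theta_0})$. Mix $Q$ and $U=X$ with weights proportional to $1$ and $\eta'$. The resulting channel $Q'$ satisfies
$$J_{\theta_0}(Q)+\eta\,\mathrm{Id}\preccurlyeq(1+\eta')J_{\theta_0}(Q'),\qquad c_{\theta_0}(Q')\le R+\eta+\eta'\log|\mathcal X|.$$
So the infimum lies between $C_r(\theta_0,R+\eta+\eta'\log|\mathcal X|)/(1+\eta')$ and $C_r(\theta_0,R)$.

(c) This follows from (a), (b) and the upper bound on $C_r$ just given. ∎

### 3.2. An information inequality

In the next lemma, $P$ is either a law on finite alphabets or a nondegenerate bivariate normal law. The quantities $\Delta(\cdot|\Pi)$ and $\kappa(\Pi)$ refer to $(X^n,Y^n)$, while $\Delta(\cdot|U_i)$ and $\kappa(U_i)$ refer to $(X_i,Y_i)$.

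**Lemma 3.2.** *Let $\Pi$ be finitely valued. Suppose that $(\Pi,X^n,Y^n)$ has density $f(\pi,x^n)g(\pi,y^n)$ with respect to the product of counting measure and $P^n$, with $f,g\ge0$ bounded. Put*
$$U_i=(\Pi,X^{i-1},Y_{>i})$$
*and $w_i=w(X_i,Y_i)$, where $w\in L_2(P)$. Then*
$$
\Delta\Big(\sum_iw_i\,\Big|\,\Pi\Big)\ge\sum_i\Delta(w_i|U_i),\qquad \kappa(\Pi)=\sum_i\kappa(U_i). \tag{3.1}
$$
*Given $U_i$, the pair $(X_i,Y_i)$ has a $P$-density proportional to $f_i(x)g_i(y)$, where*
$$
f_i(x)=\int f(\Pi,X^{i-1},x,x_{>i})\prod_{l>i}P(dx_l|Y_l),\qquad g_i(y)=\int g(\Pi,y^{i-1},y,Y_{>i})\prod_{l<i}P(dy_l|X_l). \tag{3.2}
$$

*Proof.* Formula (3.2) follows by integrating out $X_{>i}$ and $Y^{i-1}$.

For $0\le i\le n$, the conditional density of $(X_{>i},Y^i)$ given $(\Pi,X^i,Y_{>i})$ factorizes into a function of $x_{>i}$ and a function of $y^i$. Using this for $i$ and for $i-1$, we obtain

$$
Y_i\perp X_{>i}\mid(U_i,X_i),\qquad X_i\perp Y^{i-1}\mid(U_i,Y_i). \tag{3.3}
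$$

The chain rule now gives
$$H(X^n|Y^n,\Pi)=\sum_iH(X_i|X^{i-1},Y^n,\Pi)=\sum_iH(X_i|Y_i,U_i).$$
Expanding $H(Y^n|X^n,\Pi)$ in the reverse order gives $\sum_iH(Y_i|X_i,U_i)$. This proves the entropy identity.

Let $T_i$ be the residual of $w_i$ after projection onto the closure of the space of functions $\varphi(U_i,X_i)+\psi(U_i,Y_i)$. Then $T_i$ is a function of $(U_i,X_i,Y_i)$, and
$$\mathbb E[T_i|U_i,X_i]=\mathbb E[T_i|U_i,Y_i]=0,\qquad \mathbb E[T_iw_i]=\mathbb ET_i^2=\Delta(w_i|U_i).$$
By (3.3), the two conditional means remain zero on larger $\sigma$-fields:

$$
\mathbb E[T_i\mid\Pi,X^n,Y_{>i}]=0,\qquad \mathbb E[T_i\mid\Pi,X^{i-1},Y^n]=0. \tag{3.4}
$$

Thus the $T_i$ are martingale differences in both time directions.

The first identity in (3.4) makes $T_i$ orthogonal to every $\varphi(\Pi,X^n)$, and to $w_j$ and $T_j$ for $j>i$. The second makes it orthogonal to every $\psi(\Pi,Y^n)$ and to $w_j$ for $j<i$. Hence the $T_i$ are mutually orthogonal, and
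$$D=\sum_jw_j-\varphi(\Pi,X^n)-\psi(\Pi,Y^n)$$
satisfies $\mathbb E[T_iD]=\mathbb ET_i^2$ for every $i$. Bessel's inequality gives $\mathbb ED^2\ge\sum_i\mathbb ET_i^2$. ∎

Write $F_\theta(\Pi,Y^n)$ for the Fisher information in Bob's data.

**Theorem 3.3.** *Assume (C). For every $n$, every $\theta$ and every $r$-message protocol of rate $R$, there is a $Q\in\mathcal Q_r$ with*
$$
c_\theta(Q)\le R,\qquad F_\theta(\Pi,Y^n)\preccurlyeq nJ_\theta(Q).
$$

*Proof.* Fix $v\in\mathbb R^d$, and let $w=v^Ts_\theta$ and $S=\sum_iw_i$. The score of $(\Pi,Y^n)$ in direction $v$ is $\mathbb E[S|\Pi,Y^n]$, which is additive. The variance decomposition and Lemma 3.2 therefore give

$$
v^TF_\theta(\Pi,Y^n)v\le nv^TF_\theta v-\Delta(S|\Pi)\le nv^TF_\theta v-\sum_i\Delta(w_i|U_i). \tag{3.5}
$$

The same lemma gives

$$
n\kappa_{p_\theta}-\sum_i\kappa(U_i)=I(\Pi;X^n|Y^n)+I(\Pi;Y^n|X^n)\le H(\Pi)\le nR. \tag{3.6}
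$$

It remains to check that the conditional law of $U_i$ given $(X_i,Y_i)$ belongs to $\mathcal Q_r$. The variable $Z_i=(X^{i-1},Y_{>i})$ is independent of $(X_i,Y_i)$, so Alice can draw it and include it in her first message.

Apply (3.2) to the first $j$ messages. It shows that their probability given $(X_i,Y_i,Z_i)=(x,y,z)$ is a product $f^{(j)}(m^j,x,z)\,g^{(j)}(m^j,y,z)$, with $g^{(j)}=g^{(j-1)}$ for odd $j$. The conditional probability of an odd-numbered message is thus $f^{(j)}/f^{(j-1)}$, which does not involve $y$. Even-numbered messages are treated in the same way.

The uniform mixture of these $n$ test channels has the required properties, by (3.5) and (3.6). ∎

### 3.3. A local asymptotic minimax theorem

We use the van Trees inequality (Van Trees, 1968; Gill and Levit, 1995). Let a model have densities that are continuously differentiable in $\theta$, with centered scores and continuous Fisher information $F(\theta)$. Let $\varpi$ be a compactly supported $C^1$ prior density with finite Fisher information matrix $F(\varpi)$. Then every estimator has Bayes risk at least
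$$\operatorname{tr}W\Big(\int F(\theta)\varpi(\theta)\,d\theta+F(\varpi)\Big)^{-1}.$$

**Theorem 3.4.** *Under (C), for every $R>0$,*
$$\liminf_n\mathcal R_{n,r}(\theta_0,R)\ge C_r(\theta_0,R).$$

*Proof.* Rescale a fixed prior of this kind to the ball $|\theta-\theta_0|\le\delta_n$, and call it $\varpi_n$. Then $F(\varpi_n)=O(\delta_n^{-2})=o(n)$. Choose positive $\eta_n\to0$ that bound $\|F(\varpi_n)\|/n$ and both differences in Lemma 3.1(a) on this ball.

Let $\mathcal D_n$ be the set of symmetric matrices $J$ such that $J\preccurlyeq J_{\theta_0}(Q)+\eta_n\mathrm{Id}$ for some $Q\in\mathcal Q_r$ with $c_{\theta_0}(Q)\le R+\eta_n$. Mixtures show that $\mathcal D_n$ is convex. By Theorem 3.3 it contains $F_\theta(\Pi,Y^n)/n$ for every $\theta$ in the ball. Its closure therefore contains the prior mean of these matrices.

Consequently, $n$ times the Bayes risk is at least $\operatorname{tr}W(J_{\theta_0}(Q_n)+3\eta_n\mathrm{Id})^{-1}$ for some $Q_n\in\mathcal Q_r$ with $c_{\theta_0}(Q_n)\le R+\eta_n$. Lemma 3.1(b) completes the proof. The resulting bound on the Bayes risk is uniform over protocols, so it also holds conditionally on any shared seed. ∎

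## 4. Efficiency of the two-step procedure

### 4.1. From test channels to block protocols

**Lemma 4.1.** *Fix $\theta$, $\varepsilon>0$ and $Q\in\mathcal Q_r$ with $c_\theta(Q)<R$. For all large $N$, there is a protocol $Q'$ for $N$ pairs, with rate $R$ and as many messages as $Q$, such that*
$$J_\theta(Q')\succcurlyeq N(J_\theta(Q)-\varepsilon\,\mathrm{Id}).$$

*Proof.* We first use a shared seed to imitate $N$ independent runs of $Q$.

Consider round $j$. Let $q(u)$ be the probability that the $N$ messages of this round form the word $u$, given the sender's data and the earlier words. Let $p(u)$ be the corresponding probability under $\theta$, given the receiver's data and the earlier words.

For each word $u$, the seed supplies a standard exponential variable $E_u$ and a uniform label in $\{1,\dots,L_j\}$, where $L_j=\lceil e^{N(c_j+\eta)}\rceil$ and $\eta>0$. All of these are independent, also across rounds. The sender selects the minimizer $u^*$ of $E_u/q(u)$ and transmits its label. The receiver selects the minimizer of $E_u/p(u)$ among the words with that label.

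The word $u^*$ has law $q$. The minimum $\tau=E_{u^*}/q(u^*)$ is standard exponential and independent of $u^*$. Given $(u^*,\tau)$, every other $E_u$ is distributed as $\tau q(u)$ plus a standard exponential variable. A union bound shows that, given the data, the earlier words and $u^*$, the error probability is at most

$$
\sum_{u\ne u^*}\frac1{L_j}\cdot\frac{p(u)\,q(u^*)}{p(u^*)}\le\frac{q(u^*)}{L_j\,p(u^*)}.
$$

Compare this run with an ideal run in which the receiver is told $u^*$ after each round. The two agree up to the first error. In the ideal run the triples $(U_i,X_i,Y_i)$ are iid, so $N^{-1}\log(q(u^*)/p(u^*))\to c_j$ in probability. Thus the probability of any error tends to zero.

Let $\varphi(U,X)+\psi(U,Y)$ be the projection of $s_\theta$, with both terms centered. Alice computes $N^{-1/2}\sum_i\varphi(U_i,X_i)$ and Bob computes $N^{-1/2}\sum_i\psi(U_i,Y_i)$, each using their own version of the words. Both clip every coordinate to $[-L,L]$. Let $t_N$ be the sum of the two clipped vectors, and put $S_N=N^{-1/2}\sum_is_\theta(X_i,Y_i)$.

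The vector $t_N$ is bounded and $S_N$ is bounded in $L_2$. The central limit theorem therefore gives

$$
\lim_{L\to\infty}\lim_{N\to\infty}\mathbb E\big[S_Nt_N^T+t_NS_N^T-t_Nt_N^T\big]=J_\theta(Q).
$$

For each value $\omega$ of the seed, we have a deterministic protocol $Q^\omega$ for which $t_N$ is additive. By (1.3), $\mathbb E_\omega J_\theta(Q^\omega)\succcurlyeq N(J_\theta(Q)-\varepsilon\,\mathrm{Id})$ for large $N$.

There are only finitely many protocols $Q^\omega$. By Carathéodory's theorem, this mean equals $J_\theta(Q')$ for a mixture $Q'$ of at most $d^2+1$ of them. That mixture has at most $(d^2+1)\prod_jL_j$ transcripts, which is below $e^{NR}$ for small $\eta$ and large $N$. ∎

### 4.2. The procedure

Let $K\subset\Theta$ be a compact set on which $\theta\mapsto p_\theta$ is injective. By (C) and compactness, $|p_\theta-p_{\theta'}|$ is at least a constant multiple of $|\theta-\theta'|$ on $K$.

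Given $n_1$ pairs, let $\tilde\theta\in K$ minimize the distance from $p_\theta$ to their empirical distribution. Uniformly over $\theta\in K$, we have $\mathbb E_\theta|\tilde\theta-\theta|^2\le K_1/n_1$ for a constant $K_1$. By Hoeffding's inequality, $P_\theta(|\tilde\theta-\theta|\ge h)$ is uniformly exponentially small in $n_1$ for each $h>0$.

Fix $\varepsilon,\delta,\eta>0$. For each $\vartheta\in K$, Lemmas 3.1(b) and 4.1 provide a protocol $Q'$ of rate $R$ for some number $N$ of pairs, such that
$$N\operatorname{tr}\big(WJ_\vartheta(Q')^{-1}\big)\le C_r(\vartheta,R)+\varepsilon.$$
Multiply the additive projection of the block score at $\vartheta$ by $J_\vartheta(Q')^{-1}$. This gives a statistic
$$T=\varphi(\Pi,X^N)+\psi(\Pi,Y^N).$$
Its mean $\mu(\theta)=\mathbb E_\theta T$ has derivative $\dot\mu(\vartheta)=\mathrm{Id}$, and its covariance at $\vartheta$ is $J_\vartheta(Q')^{-1}$. By continuity and Lemma 3.1(c), there is an open ball $B_\vartheta\subseteq\Theta$ around $\vartheta$ on which

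$$
\|\dot\mu(\theta)-\mathrm{Id}\|\le\eta,\qquad N\operatorname{tr}(W\operatorname{Cov}_\theta T)\le\min\{C_r(\theta,R),C_r(\vartheta,R)\}+2\varepsilon. \tag{4.1}
$$

Cover $K$ by finitely many of these balls. Choose $h>0$ so that the $h$-ball around each point of $K$ lies in one of them. Put $\lambda=2+R^{-1}\log|\mathcal X|$ and assume $\lambda\delta<1$. The procedure is as follows.

1. Alice sends her first $n_1=\lceil\delta n\rceil$ observations, and Bob computes $\tilde\theta$.
2. Bob names a ball of the cover that contains the $h$-ball around $\tilde\theta$.
3. They run the corresponding $Q'$ in parallel on $m=\lfloor(1-\lambda\delta)n/N\rfloor$ fresh blocks.
4. Alice appends to her last message the empirical distribution of $(\Pi,X^N)$ over the blocks. Bob can now compute the block average $\bar T$.
5. Bob reports $\hat\theta=\tilde\theta+\bar T-\mu(\tilde\theta)$.

The logarithm of the number of transcripts is at most $\delta n\log|\mathcal X|+(1-\lambda\delta)nR+O(\log n)$. This is below $nR$ for large $n$.

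### 4.3. Asymptotic efficiency

**Theorem 4.2.** *Assume (C) and let $R>0$.*

(i) *For every $\theta_0$ and $\varepsilon>0$, there are a ball $B$ around $\theta_0$ and $r$-message procedures of rate $R$ such that*
$$\limsup_n\sup_{\theta\in B}n\,\mathbb E_\theta|\hat\theta-\theta|_W^2\le C_r(\theta_0,R)+\varepsilon.$$

(ii) *For $K$ as above, there are procedures of rate $R$ with $r+2$ messages, the first two of length $o(n)$, such that*
$$\limsup_n\sup_{\theta\in K}\big(n\,\mathbb E_\theta|\hat\theta-\theta|_W^2-C_r(\theta,R)\big)\le0.$$

*Proof.* Write

$$
\hat\theta-\theta=\big[\bar T-\mu(\theta)\big]+\big[(\tilde\theta-\mu(\tilde\theta))-(\theta-\mu(\theta))\big].
$$

Given the pilot sample, the first bracket is centered with covariance $m^{-1}\operatorname{Cov}_\theta T$, and the second is constant.

If $|\tilde\theta-\theta|<h$, both points lie in the selected ball. By (4.1), the second bracket then has norm at most $\eta|\tilde\theta-\theta|$. The complementary event is exponentially unlikely, and the loss is bounded on it. Uniformly on $K$, we obtain

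$$
n\,\mathbb E_\theta|\hat\theta-\theta|_W^2\le\frac{C_r(\theta,R)+2\varepsilon}{1-\lambda\delta}+\frac{\|W\|K_1\eta^2}{\delta}+o(1). \tag{4.2}
$$

Choose $\delta$ small, and then $\eta$ small. Letting $\varepsilon,\delta,\eta$ tend to zero sufficiently slowly with $n$ proves (ii).

For (i), take $K$ to be a small closed ball around $\theta_0$, and always use the protocol attached to $\vartheta=\theta_0$. Step 2 is then unnecessary, and step 1 merges with Alice's first message. On a smaller ball around $\theta_0$, inequality (4.2) holds with $C_r(\theta_0,R)$ on the right. ∎

**Theorem 4.3.** *Assume (C). For every $\theta_0\in\Theta$, $R>0$ and $r\in\{1,3,\dots,\infty\}$,*
$$
\lim_n\mathcal R_{n,r}(\theta_0,R)=C_r(\theta_0,R).
$$
*If $d=1$, the maximal Fisher information over $r$-message protocols of rate $R$ satisfies*
$$
\lim_n\frac1n\sup F_\theta(\Pi,Y^n)=\sup\{J_\theta(Q):Q\in\mathcal Q_r,\ c_\theta(Q)\le R\}.
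$$

*Proof.* The first claim combines Theorems 3.4 and 4.2(i). In the second, the upper bound is Theorem 3.3.

For the lower bound, run steps 3 and 4 with $\vartheta=\theta$ on $m=\lfloor(n-\sqrt n)/N\rfloor$ blocks. This has rate $R$ for large $n$. Bob can compute $\bar T$, whose mean has derivative one and whose variance is $1/(mJ_\theta(Q'))$. The Cramér–Rao inequality gives $F_\theta(\Pi,Y^n)\ge mJ_\theta(Q')$. Now let $\varepsilon\to0$. ∎

**Remark 4.4.** For $r=1$, both $J_\theta$ and $c_\theta$ are averages of functions of the conditional law of $X$ given $U$. By Carathéodory's theorem, $|\mathcal X|+1+d(d+1)/2$ values of $U$ suffice. Thus $C_1$ is the value of a finite-dimensional optimization problem. For binary symmetric pairs it is given by (2.2).

## 5. Estimating a correlation

### 5.1. The Gaussian model at every rate

We use the notation of Section 2.2, with $W=1$. The following extremal inequality is proved in Appendix A.

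**Proposition 5.1.** *Let $\nu$ have $P_\rho$-density proportional to $f(x)g(y)$, with measurable $f,g:\mathbb R\to[0,1]$. Then, for every $\kappa_*\le\kappa_0$,*
$$
\Delta_\nu(xy)\ge\Psi(\kappa_*)+\Psi'(\kappa_*)(\kappa_\nu-\kappa_*).
$$

**Theorem 5.2.** *In the model $(P_\rho)_{|\rho|<1}$, every protocol of rate $R>0$ satisfies*
$$F_\rho(\Pi,Y^n)\le nJ^G(\rho,R)$$
*for all $n$ and $\rho$. For every $r\in\{1,3,\dots,\infty\}$,*
$$
\lim_n\mathcal R_{n,r}(\rho,R)=(1-\rho^2)^2\Big[\frac1{1+\rho^2}+\frac1{e^{2R}-1}\Big].
$$
*On every compact subset of $(-1,1)$, a three-message procedure attains this value uniformly, in the sense of Theorem 4.2(ii).*

*Proof.* Relations (3.5) and (3.6) hold in this model too. By (3.2), Proposition 5.1 applies to the conditional law of $(X_i,Y_i)$ given $U_i$.

Take $\kappa_*=\kappa_0-R$, average over $U_i$ and sum over $i$. Since $\Psi'>0$ and $\sum_i\kappa(U_i)\ge n\kappa_*$, we get
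$$\sum_i\Delta(X_iY_i|U_i)\ge n\Psi(\kappa_0-R).$$
The score is $F_\rho xy$ plus an additive function, so (3.5) gives the information bound. The van Trees inequality and the continuity of $J^G$ give the lower bound on the risk.

For attainment, fix $\rho$ and $R'<R$. Let $U=X+\sigma Z$ be the channel of cost $R'$ from Section 2.2. The additive projection of the score is a quadratic polynomial $t(u,x,y)=\varphi(u,x)+\psi(u,y)$.

Let $[\cdot]_l$ denote rounding to a finite grid, with $[x]_l\to x$ locally uniformly and $|[x]_l|\le|x|+1$. For the quantized pair $([X]_l,[Y]_l)$, use the test channel $V_l=[[X]_l+\sigma Z]_l$. Its cost is $I(V_l;[X]_l)-I(V_l;[Y]_l)$.

The first term is at most $\frac12\log(1+\mathbb E[X]_l^2/\sigma^2)$, which tends to $I(U;X)$. The second has limit inferior at least $I(U;Y)$, because mutual information is weakly lower semicontinuous. So the cost is below $R$ for large $l$.

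The quantized score is $\mathbb E[s_\rho|[X]_l,[Y]_l]$. Also, $t(V_l,[X]_l,[Y]_l)\to t(U,X,Y)$ in $L_2$. By (1.3), the additive information of $V_l$ has limit inferior at least $J^G(\rho,R')$.

Let $R'\uparrow R$. Lemma 4.1 then supplies, near each $\rho$, a one-message block protocol satisfying (4.1) with $1/J^G$ in place of $C_r$. The quantizer is part of this protocol. The pilot can be computed from the signs of the observations, since $P_\rho(XY>0)=\frac12+\pi^{-1}\arcsin\rho$. The proof of Theorem 4.2 now applies without further change. ∎

### 5.2. Unlimited samples

Consider either the Gaussian model or the binary model of Section 2.1. Fix $\delta_k\to0$ with $\sqrt k\,\delta_k\to\infty$. Let $\mathcal M_k(\rho_0)$ be the minimax mean squared error over $|\rho-\rho_0|\le\delta_k$, when protocols may use any number of pairs and any number of messages, but have at most $2^k$ transcripts.

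Infinite samples give the same value. The marginal laws do not depend on $\rho$, so each party's strategy can be approximated, uniformly in $\rho$, by one that uses finitely many observations.

**Theorem 5.3.** *In both models, every protocol with at most $2^k$ transcripts satisfies*
$$
F_\rho(\Pi,Y^n)\le\frac{2k\log2}{(1-\rho^2)^2}.
$$
*Moreover, for every $\rho_0\in(-1,1)$,*
$$
\lim_{k\to\infty}k\,\mathcal M_k(\rho_0)=\frac{(1-\rho_0^2)^2}{2\log2}.
$$

*Proof.* Put $R=k\log2/n$. In the Gaussian model,
$$\frac1{1+\rho^2}+\frac1{e^{2R}-1}\ge\frac12\coth R\ge\frac1{2R},$$
so the information bound follows from Theorem 5.2. In the binary model it follows from Theorem 3.3 and Lemma B.1 below. The van Trees inequality gives the lower bound on $\mathcal M_k$.

For the upper bound, fix $R>0$ and use $n=\lfloor k\log2/R\rfloor$ pairs. Apply Theorem 4.2(i), or its Gaussian version established above. This bounds $\limsup_kk\,\mathcal M_k(\rho_0)$ by $R/\log2$ times the expression in (2.2) or (2.4). In both cases the bound tends to $(1-\rho_0^2)^2/(2\log2)$ as $R\to0$. ∎

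## Appendix A. Proof of Proposition 5.1

Choose $A\ge A_0$ with $\log(2\pi e/A)=\kappa_*$. Let $\gamma$ be the centered normal law whose precision matrix has diagonal entries $A$ and off-diagonal entries $-\beta$. Then $\kappa_\gamma=\kappa_*$ and $\Delta_\gamma(xy)=\Psi(\kappa_*)$.

*Step 1: smooth densities.* Suppose first that $\nu$ has $\gamma$-density proportional to $\tilde f(x)\tilde g(y)$. Assume that $\tilde f,\tilde g$ are bounded, bounded away from zero, and have three bounded derivatives.

Let $(\xi_j,\zeta_j)_{j\le m}$ have the law $\nu^{(m)}$ whose $\gamma^m$-density is proportional to
$$\tilde f\Big(m^{-1/2}\sum_j\xi_j\Big)\,\tilde g\Big(m^{-1/2}\sum_j\zeta_j\Big).$$
Apply the same orthogonal transformation to $\xi$ and $\zeta$, with first row $m^{-1/2}(1,\dots,1)$. This turns $\nu^{(m)}$ into $\nu\otimes\gamma^{m-1}$, and it preserves $\sum_j\xi_j\zeta_j$. Approximating each of the independent terms separately by an additive function, we get

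$$
\Delta_{\nu^{(m)}}\Big(\sum_j\xi_j\zeta_j\Big)\le\Delta_\nu(xy)+(m-1)\Psi(\kappa_*),\qquad \kappa_{\nu^{(m)}}=\kappa_\nu+(m-1)\kappa_*. \tag{A.1}
$$

Now apply Lemma 3.2 in the original coordinates, with constant $\Pi$. Let $\nu_j$ be the conditional law of $(\xi_j,\zeta_j)$ given $U_j$. By (3.2), its $\gamma$-density is proportional to $f_j(x/\sqrt m)\,g_j(y/\sqrt m)$, where $f_j$ and $g_j$ are averages of translates of $\tilde f$ and $\tilde g$. The first three derivatives of $\log f_j$ and $\log g_j$ are therefore bounded uniformly in $m$, $j$ and $U_j$. All $O$-terms below are uniform in $j$ and $U_j$.

Expand both logarithms to second order at zero. For large $m$, this gives $d\nu_j/d\gamma_j\propto e^{e_j}$, where $\gamma_j$ is a normal law with:

- mean $O(m^{-1/2})$;
- diagonal precision entries $A+O(1/m)$;
- off-diagonal precision entries exactly $-\beta$.

With $z=(x,y)$ and a constant $K_2$, the remainder satisfies
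$$|e_j(z)|\le K_2\min\{|z|^3m^{-3/2},\,|z|^2/m\}.$$
Since $|e^{e_j}-1|\le|e_j|e^{|e_j|}$, it follows that

$$
\int(1+|z|^4)\,\Big|\Big(\frac{d\nu_j}{d\gamma_j}\Big)^{\pm1}-1\Big|\,d\gamma_j=O(m^{-3/2}). \tag{A.2}
$$

Let $T$ be the residual of $xy$ under $\gamma_j$. By Section 2.2, it is a quadratic polynomial with uniformly bounded coefficients. For bounded $\varphi,\psi$, put $D=xy-\varphi(x)-\psi(y)$. Then

$$
\Delta_{\gamma_j}(xy)^2=\Big(\int TD\,d\gamma_j\Big)^2\le\int T^2\frac{d\gamma_j}{d\nu_j}\,d\gamma_j\int D^2\,d\nu_j.
$$

Bounded functions are dense in $L_2$. Thus (A.2) gives
$$\Delta_{\nu_j}(xy)\ge\Delta_{\gamma_j}(xy)-O(m^{-3/2}).$$
Gibbs' inequality and (A.2) also give

$$
\kappa_{\nu_j}\le-\int\big[\log\gamma_j(x|y)+\log\gamma_j(y|x)\big]\,d\nu_j=\kappa_{\gamma_j}+O(m^{-3/2}).
$$

By (2.3), $\Delta_{\gamma_j}(xy)=\Psi(\kappa_{\gamma_j})$ and $\kappa_{\gamma_j}=\kappa_*+O(1/m)$. Expanding $\Psi$ at $\kappa_*$ and using $\Psi'>0$, we conclude that

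$$
\Delta_{\nu_j}(xy)\ge\Psi(\kappa_*)+\Psi'(\kappa_*)(\kappa_{\nu_j}-\kappa_*)-O(m^{-3/2}).
$$

Average over $U_j$, sum over $j$, and use (3.1) and (A.1). This yields

$$
\Delta_\nu(xy)\ge\Psi(\kappa_*)+\Psi'(\kappa_*)(\kappa_\nu-\kappa_*)-O(m^{-1/2}).
$$

Letting $m\to\infty$ proves the claim in the smooth case.

*Step 2: approximation.* Let $\nu$ be as in the proposition. Choose smooth, compactly supported $f_l,g_l$ with values in $[0,1]$ that converge almost everywhere to $f,g$. Put
$$\tilde f_l(x)=l^{-1}+f_l(x)\,e^{(A-A_0)x^2/2},$$
and define $\tilde g_l$ in the same way. Step 1 applies to the law $\nu_l\propto\tilde f_l\tilde g_l\gamma$.

The densities of $\nu_l$ converge almost everywhere to that of $\nu$. Since $A\ge A_0$, they are bounded by a fixed multiple of the density of $P_\rho$. The corresponding statements hold for the marginals. As $|p\log p|$ is at most a constant times $\sqrt p$ for bounded $p$, dominated convergence gives $\kappa_{\nu_l}\to\kappa_\nu$.

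Dominated convergence also gives $\int D^2d\nu_l\to\int D^2d\nu$ for bounded $\varphi,\psi$. Hence $\Delta_\nu(xy)\ge\limsup_l\Delta_{\nu_l}(xy)$, and the inequality passes to the limit. ∎

## Appendix B. Interactive test channels for binary pairs

**Lemma B.1.** *In the model of Section 2.1, every $Q\in\mathcal Q_\infty$ satisfies*
$$J_\rho(Q)\le\frac{2c_\rho(Q)}{(1-\rho^2)^2}.$$

*Proof.* Put $n_{xy}=(1+ax)(1+by)(1+\rho xy)/4$, and let a dot denote summation over an index. Define

$$
L(a,b)=-\sum_{x,y}n_{xy}\log\frac{n_{xy}}{n_{\cdot y}}-\sum_{x,y}n_{xy}\log\frac{n_{xy}}{n_{x\cdot}}.
$$

Then $\kappa(U)=\sum_uw_uL(a_u,b_u)$ and $\kappa_{p_\rho}=L(0,0)$.

The second sum in $L$ is affine in $a$. Differentiating the first sum, and the function $G$ in (2.1), gives

$$
\partial_a^2L=-\frac{(1-\rho^2)(1-\rho ab)}{(1-a^2)(1-\rho^2a^2)},\qquad \partial_a^2G=-\frac{2(1-b^2)(1-\rho^2b^2)}{(1-\rho ab)^3}.
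$$

Both $(1-a^2)(1-\rho^2b^2)$ and $(1-b^2)(1-\rho^2a^2)$ are at most $(1-\rho ab)^2$. Therefore
$$\Xi=G-\frac{2L}{1-\rho^2}$$
is convex in $a$. By symmetry it is also convex in $b$, and it is continuous on $[-1,1]^2$.

Under $\rho=0$, the conditional means of $X$ and $Y$ given the first $j$ messages form a martingale in $j$. It starts at $(0,0)$, and only one coordinate moves at each step. Applying Jensen's inequality at each step gives $\sum_uw_u\Xi(a_u,b_u)\ge\Xi(0,0)$, that is,

$$
1-\sum_uw_uG(a_u,b_u)\le\frac{2c_\rho(Q)}{1-\rho^2}.
$$

The claim follows from (2.1). ∎
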